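\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{}^{(3)}\!R}
\newcommand{\MM}{M_*}
\newcommand{\Dn}{\langle\nabla\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\hh}{\hat h}

\begin{document}

\begin{center}
\Large{\textbf{Well-posedness of the Effective Field Theory\\ of Cosmological Perturbations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The stability of the effective field theory of cosmological perturbations is normally tested at linear order. We carry its ADM analysis to all orders. We prove that a few inequalities on the quadratic operators make the full nonlinear initial value problem well posed, whatever the cubic and higher operators are. The result holds for small perturbations of a flat FRW universe on a torus, over any finite time interval, with dynamical gravity and scalar matter. It covers the operators with higher spatial derivatives, for which the scalar is dispersive and the equations are not hyperbolic, and also theories with an elliptic lapse. Without matter, we show that a negative $k^4$ term in the dispersion relation makes the conclusion fail. When this term vanishes, the usual no-ghost and no-gradient conditions are not sufficient, because one cubic operator can spoil the evolution arbitrarily close to the background. We give applications to the ghost condensate, to dust and to Horndeski theories.
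\end{abstract}

\tableofcontents

\section{Introduction}

Most models of inflation and dark energy with one scalar degree of freedom can be written as an action for the metric alone, invariant under time-dependent spatial diffeomorphisms~\cite{ghost,EFT1,EFT2,GPV,GLPV13}. Such a model is usually accepted if its linear perturbations have no ghost and no gradient instability. The same action is then used beyond linear order, for instance to study structure formation. This presupposes that the nonlinear equations have solutions that depend continuously on the initial data. The linear analysis does not guarantee this, because the interactions contain as many derivatives as the quadratic terms.

We start from the effective field theory (EFT) in the form given by Piazza and Vernizzi~\cite{PV},
\be
\label{action}
\begin{split}
S=S_m+\int d^4x\sqrt{-g}\,\Big[&\frac{\MM^2}{2}fR-\Lambda-c\,g^{00}\\
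&+\frac{M_2^4}{2}(\delta g^{00})^2-\frac{m_3^3}{2}\delta K\delta g^{00}-m_4^2\big(\delta K^2-\delta K^\mu_{\ \nu}\delta K^\nu_{\ \mu}\big)+\frac{\tilde m_4^2}{2}\R\,\delta g^{00}\\
&-\bar m_4^2\,\delta K^2+\frac{\bar m_5}{2}\R\,\delta K+\frac{\bar\lambda}{2}\R^2\\
&+\text{cubic and higher operators}\Big]\,,
\end{split}
\ee
where all coefficients but $\MM$ depend on time. Those authors solve the constraints at first order. They reduce the first two lines to $\int a^3[\alpha\dot\zeta^2-\beta(\partial\zeta)^2/a^2]$, so that linear stability means $\alpha,\beta>0$. They also note that the third line adds a $k^4$ term to the dispersion relation.

Later work established the nonlinear counting of degrees of freedom and enlarged the class of actions~\cite{GLPV,Gao,LN,LMNV,U}. The linear stability conditions were extended to include matter~\cite{DFP}. Less is known about the initial value problem. Kov\'acs and Reall~\cite{KR} proved well-posedness for weakly coupled Horndeski theories. Figueras, Held and Kov\'acs~\cite{FHK} did so for higher-derivative vacuum gravity, by adding terms that introduce new massive modes (see also~\cite{THCS}). Both proofs rewrite the equations as a hyperbolic system. A generic action~\eqref{action} cannot be treated in this way, since its scalar has $\omega\propto k^2$ while its gravitons have $\omega\propto k$. The nonlinear ghost condensate was explored in~\cite{Higgs}, and an evolution scheme for theories with an elliptic lapse was outlined in~\cite{DMT}. To our knowledge there is no existence theorem in either case.

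This paper has three main results.

\begin{quote}
{\bf 1.} \emph{Linear stability implies nonlinear well-posedness}\,: \ Suppose that there is no ghost, that gravitons and matter have positive gradient energy, and that the third line of~\eqref{action} is a negative definite quadratic form. Then the nonlinear equations are well posed near the background. No condition is needed on the fourth line, and no coupling has to be small.
\end{quote}

\begin{quote}
{\bf 2.} \emph{The third line matters}\,: \ Without matter and ghosts, the conclusion holds when the $k^4$ term of $\omega^2$ is positive and fails when it is negative. When it vanishes, $\alpha,\beta>0$ is not sufficient.
\end{quote}

\begin{quote}
{\bf 3.} \emph{Regularization without new modes}\,: \ Any ghost-free Horndeski or beyond-Horndeski (GLPV) cosmology becomes well posed after two operators are added with arbitrarily small coefficients. The background and the number of degrees of freedom do not change.
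\end{quote}

The theorem is stated in Sec.~\ref{sec:unitary}. In Sec.~\ref{sec:abstract} we prove an existence result for Hamiltonian systems whose modes have different dispersion laws. In Sec.~\ref{sec:ADM} we solve the constraints nonlinearly and show that the EFT is such a system. Sections~\ref{sec:infl} and~\ref{sec:DE} contain the converse statements and the applications.

\section{Unitary gauge}
\label{sec:unitary}

\subsection{Generalities}

We take space to be the torus $(\mathbb R/2\pi\mathbb Z)^3$ and use the ADM variables $N$, $N^i$, $h_{ij}$. The action is $S=\int dt\,d^3x\sqrt h\,NL+S_m$, where $L$ is an arbitrary smooth scalar of one of three types:
\be
\label{types}
\begin{split}
&\text{(a)}\quad L=L(t,N,K_{ij},\R)\,,\\
&\text{(b)}\quad L=L(t,N,K_{ij},\R_{ij})\,,\\
&\text{(c)}\quad L=L_1(t,N,K_{ij},\partial_iN)+L_R(t,N)\,\R\,.
\end{split}
\ee
We have $g^{00}=-1/N^2$. The Gauss-Codazzi relation and an integration by parts turn $fR$ into $f(\R+K_{ij}K^{ij}-K^2)-2\dot fK/N$. Hence~\eqref{action} is of type (a) when its fourth line is any function of $\delta g^{00}$, $\delta K_{ij}$ and $\R$. Type (b) allows the whole Ricci tensor. In type (c) the lapse obeys an elliptic equation.

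Matter consists of any number of minimally coupled scalars, written in first-order form:
\be
S_m=\int dt\,d^3x\Big[\sum_\ell p_\ell(\dot\chi_\ell-N^i\partial_i\chi_\ell)-N\sqrt h\,\rho\Big]\,,\qquad \rho=\sum_\ell\rho_\ell(\chi_\ell,\nu_\ell,Y_\ell)\,.
\ee
Here $\nu_\ell=p_\ell/\sqrt h$, $Y_\ell=h^{ij}\partial_i\chi_\ell\partial_j\chi_\ell$, and $\rho_\ell$ is smooth. This includes $k$-essence fields and irrotational perfect fluids. We write $\rho_\ell'$, $\rho_\ell''$ and $w_\ell$ for the background values of $\partial\rho/\partial\nu_\ell$, $\partial^2\rho/\partial\nu_\ell^2$ and $\partial\rho/\partial Y_\ell$. The squared sound speed is $2w_\ell\rho''_\ell$, and a canonical field has $w_\ell=1/2$, $\rho_\ell''=1$.

We assume that the theory has a smooth flat FRW solution with $N=1$ on a compact interval $I=[t_0,t_1]$.

\subsection{Stability conditions}

Define $\kappa^i_j\equiv N\delta K^i_j$, with trace $\kappa$. By isotropy, the Taylor expansion of the Lagrangian is
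\be
\label{Taylor}
NL=(\text{terms of degree}\le1\text{ in }\delta N,\kappa)+\frac{\MM^2f}{2}\R+L_2+\text{higher orders}\,,
\ee
with
\be
\label{L2}
\begin{split}
L_2={}&\frac{M^2}{2}(\kappa^i_j\kappa^j_i-\kappa^2)+(c+2M_2^4)\,\delta N^2+b\,\delta N\kappa+\frac{\tilde M^2}{2}\delta N\,\R+T(\kappa,\R)\\
&+m_6\Big(\R^i_j-\frac12\delta^i_j\R\Big)\kappa^j_i+\frac{\lambda_T}{2}\Big(\R^i_j\R^j_i-\frac38\R^2\Big)+\eta\,h^{ij}\partial_iN\partial_jN\,,\\[1mm]
T(\kappa,r)\equiv{}&-\bar m_4^2\kappa^2+\frac{\bar m_5}{2}\kappa r+\frac{\bar\lambda}{2}r^2\,.
\end{split}
\ee
The coefficients $m_6$ and $\lambda_T$ occur only in type (b). The coefficient $\eta$ occurs only in type (c), where $\bar m_5=\bar\lambda=0$. For a general $L$, these equations define the coefficients, all of which can have either sign. For the action~\eqref{action}, $T$ is the third line and
\be
M^2=\MM^2f+2m_4^2\,,\qquad \tilde M^2=\MM^2f+2\tilde m_4^2\,,\qquad b=\MM^2\dot f-m_3^3\,.
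\ee
We also set
\be
\bar M^2\equiv M^2+3\bar m_4^2\,,\qquad Q\equiv c+2M_2^4+\frac{3b^2}{4\bar M^2}\,,\qquad A\equiv H+\frac{b}{2\bar M^2}\,.
\ee
For $T=0$, the kinetic coefficient of Ref.~\cite{PV} is $\alpha=Q/A^2$.

Initial data are the values of $(h_{ij},K_{ij},N,\chi_\ell,p_\ell)$ at $t_0$, subject to the Hamiltonian and momentum constraints. The unconstrained perturbations will be collected in a field $u$, defined in eq.~\eqref{u}. We denote the $L^2$ norm by $\|\cdot\|$ and the norm of the Sobolev space $H^s$ by $\|\cdot\|_s$.

\begin{quote}
{\bf (I)} \emph{Suppose that $M^2$, $Q$, $\bar m_4^2$, $w_\ell$ and $\rho_\ell''$ are positive on $I$. According to the type, suppose also that}
\be
\label{cond}
\begin{array}{lll}
\text{(a)}\quad & f>0\,,\quad & \bar m_5^2+8\bar m_4^2\bar\lambda<0\,;\\[1mm]
\text{(b)} & \lambda_T<0\,,\quad & \bar m_5^2+8\bar m_4^2\bar\lambda<0\,;\\[1mm]
\text{(c)} & f>0\,, & 0<\eta<\tilde M^4/(\MM^2f)\,.
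\end{array}
\ee
\emph{Then there is $\varepsilon>0$ such that all smooth initial data within $\varepsilon$ of the background in $H^{12}$ give a smooth solution of the full field equations on $I$. It is unique up to spatial diffeomorphisms. It depends continuously on the data in $C^\infty$, and any two such solutions satisfy}
\be
\label{Lip}
\sup_{t\in I}\|u_1(t)-u_2(t)\|\le C\,\|u_1(t_0)-u_2(t_0)\|\,.
\ee
\end{quote}

\section{Hamiltonian systems with positive energy}
\label{sec:abstract}

\subsection{Regular maps}

Solving the constraints makes the Hamiltonian nonlocal. We therefore need a class of maps that is closed under this operation. For $d=0,1,2$ let $\|w\|_{[d]}\equiv\|w\|_{2-2d}$. In three dimensions $H^2$ is an algebra contained in $L^\infty$. This fact and duality give
\be
\label{prod}
\|vw\|_{[d+d']}\le C\|v\|_{[d]}\|w\|_{[d']}\qquad(d+d'\le2)\,.
\ee
Let $\Phi(t,u)$ be a smooth map into $H^2$, defined for $t\in I$ and for $u$ in a ball around the origin of $H^2$. We call $\Phi$ \emph{regular} if it commutes with spatial translations and if, for all $j,n\ge0$,
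\be
\label{reg}
\|\partial_t^jD^n\Phi(t,u)(w_1,\dots,w_n)\|_{[d_1+\dots+d_n]}\le C_{jn}\prod_i\|w_i\|_{[d_i]}\qquad\Big(\sum_id_i\le2\Big)
\ee
uniformly on the ball. Here $D$ is the derivative with respect to $u$. Fields may have several components and may be restricted by Fourier projectors, for example to have zero mean. We shrink the ball, finitely many times, when necessary.

\begin{quote}
{\bf (II)} \emph{Bounded Fourier multipliers, smooth pointwise functions of $t$ and $u(x)$, and compositions of regular maps are regular. If $\Phi$ is regular, so is $(u,w)\mapsto D\Phi(t,u)w$. Suppose that $\Phi(t,u,y)$ is regular, that $\Phi(t,0,0)=0$, and that $D_y\Phi(t,0,0)$ is a Fourier multiplier with uniformly bounded inverse. Then $\Phi=0$ has a unique small solution $y(t,u)$, and this is regular.}
\end{quote}

\noindent\emph{Proof.} Multipliers act on all three spaces, and pointwise functions are controlled by~\eqref{prod}. For a composition, the chain rule divides the $w_i$ into groups, and the $d_i$ add up within each group. The claim on $D\Phi\,w$ follows directly from~\eqref{reg}.

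The implicit function theorem in $H^2$ gives a smooth $y(t,u)$, which commutes with translations by uniqueness. By~\eqref{reg}, the operator $D_y\Phi(t,u,y)-D_y\Phi(t,0,0)$ has norm $O(\|u\|_2+\|y\|_2)$ on each of the three spaces. So $D_y\Phi$ is inverted on all of them by the same Neumann series. Differentiating $\Phi=0$ expresses $\partial_t^jD^ny$ as $(D_y\Phi)^{-1}$ acting on terms with fewer derivatives of $y$. Then~\eqref{reg} follows by induction on $j+n$. \hfill$\Box$

\medskip
Because of translation invariance, derivatives of $\Phi(t,u)$ in $x$ are given by the chain rule, just like those in $t$. For instance, $\partial_i\Phi(t,u)=D\Phi(t,u)\partial_iu$. Regular maps therefore take smooth fields to smooth fields. Moreover, if $\Phi(t,0)=0$ and $s\ge4$ is an integer, then $\|\Phi(t,u)\|_s\le C\|u\|_s$ on bounded sets of $H^s$. To see this, estimate the factor with most derivatives in $L^2$ and the others in $H^2$.

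\subsection{Energy estimates}

Let $\cH(t,u)=\int d^3x\,\Phi(t,u)$ with $\Phi$ regular, and let $F$ be its $L^2$ gradient. We consider
\be
\label{Ham}
\dot u=\Omega F(t,u)\,,\qquad F(t,0)=0\,.
\ee
The operator $\Omega$ is a time-independent antisymmetric Fourier multiplier with
\be
\label{Omega}
\|\Omega w\|\le C\|w\|_2\,,\qquad \|\Omega^{-1}w\|_1\le C\|w\|\,.
\ee
It may thus have order one on some components and order two on others. The Hessian $DF(t,0)$ commutes with translations, so it is a multiplier too.

\begin{quote}
{\bf (III)} \emph{Suppose that the symbol of $DF(t,0)$ is at least $2c_0>0$ for $k>k_0$ and $t\in I$. Then, for smooth $u_0$ with $\|u_0\|_{10}$ small, eq.~\eqref{Ham} has a unique small smooth solution on $I$ with $u(t_0)=u_0$. It depends continuously on $u_0$ in $C^\infty$ and satisfies~\eqref{Lip}. The solutions of the system truncated to $k\le k_c$ converge to it faster than any power of $1/k_c$.}
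\end{quote}

The proof combines two classical ideas. The Hessian of a convex energy serves as a symmetrizer~\cite{FL}. Time derivatives are estimated first, and space derivatives are recovered by ellipticity~\cite{DH,Kato}. The second idea avoids commuting $\Omega$ with anything nonlinear, which is why its order may differ between components. Quasilinear Hamiltonian Schr\"odinger equations on tori were treated by other methods in~\cite{FI}.

\medskip
\noindent\emph{Proof.} The integral is a bounded functional on $H^{-2}$. Thus~\eqref{reg} and $F(t,0)=0$ give, for $n\ge1$,
\be
\label{F}
\|\partial_t^jD^nF(t,u)(w_1,\dots,w_n)\|\le C\|w_1\|\prod_{i\ge2}\|w_i\|_2\,,\qquad\|\partial_t^jF(t,u)\|\le C\|u\|\,.
\ee

\emph{Long wavelengths.} Let $\Pi_0$ and $\Pi_c$ project on $k\le k_0$ and $k\le k_c$, with $k_c\ge k_0$. Put $\tilde F=F+\mu\Pi_0u$ and $B=-\mu\Omega\Pi_0$. For a large constant $\mu$ we have $D\tilde F(t,0)\ge2c_0$. By~\eqref{F}, the symmetric operator $\cS\equiv D\tilde F(t,u)$ then obeys $\cS\ge c_0$ on a small ball of $H^2$. The truncated system is the ordinary differential equation
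\be
\label{Gal}
\dot u=\Omega\Pi_c\tilde F(t,u)+Bu\,,\qquad u=\Pi_cu\,,\qquad u(t_0)=\Pi_cu_0\,.
\ee
The operator $B$ is bounded. No constant below depends on $k_c$.

\emph{Chain rule.} Let $\partial^J$ be a space-time derivative of order $|J|$, and define
\be
|u|_m=\sum_{|J|\le m}\|\partial^Ju\|\,,\qquad\tau_m=\sum_{j\le m}\|\partial_t^ju\|\,,\qquad m'=\Big\lfloor\frac{m+1}2\Big\rfloor+2\,.
\ee
Fix $m\ge5$. We write $\Gamma$ for constants that depend on the solution only through a bound for $|u|_{m'}$ on the time interval considered. For $1\le|J|\le m$,
\be
\partial^J[\tilde F(t,u)]=\cS\,\partial^Ju+G_J\,.
\ee
Here $G_J$ is a sum of terms $\partial_t^jD^n\tilde F(\partial^{J_1}u,\dots,\partial^{J_n}u)$, with $j+\sum|J_i|=|J|$ and $1\le|J_i|<|J|$. In each term of $G_J$ or $\dot G_J$, at most one factor has more than $(m+1)/2$ derivatives. Taking the highest one as $w_1$ in~\eqref{F} gives
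\be
\label{G}
\|G_J\|\le\Gamma|u|_{|J|-1}\,,\qquad\|\dot G_J\|\le\Gamma|u|_{|J|}\,,\qquad\|\dot\cS\|\le\Gamma\,.
\ee

\emph{Space derivatives.} If $\partial^J=\partial_i\partial^{J'}$, eq.~\eqref{Gal} implies
\be
\Pi_c(\cS\,\partial^Ju+G_J)=\partial_i\Omega^{-1}(\partial_t-B)\,\partial^{J'}u\,.
\ee
Pair this with $\partial^Ju$ and use $\cS\ge c_0$ and~\eqref{Omega}. The result is $\|\partial^Ju\|\le C\|\partial_t\partial^{J'}u\|+\Gamma|u|_{|J|-1}$. One space derivative has been traded for one time derivative. Repeating this and inducting on the order, we obtain
\be
\label{ell}
|u|_l\le\Gamma\tau_l\qquad(l\le m)\,.
\ee

\emph{Time derivatives.} Let $U=\partial_t^mu$ and let $G$ be the corresponding $G_J$. Then $\dot U=\Omega\Pi_c(\cS U+G)+BU$. Define $E=\frac12\langle\cS U,U\rangle+\langle G,U\rangle$. Since $\Omega\Pi_c$ is antisymmetric, it drops out of the derivative:
\be
\dot E=\langle\cS U+G,BU\rangle+\tfrac12\langle\dot\cS U,U\rangle+\langle\dot G,U\rangle\,.
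\ee
Equations~\eqref{G} and~\eqref{ell} give $|\dot E|\le\Gamma\tau_m^2$ and $\|G\|\le\Gamma\tau_{m-1}$. Add to $E$ a large constant multiple of $\sum_{j<m}\|\partial_t^ju\|^2$. The sum is equivalent to $\tau_m^2$, and its derivative is at most $\Gamma\tau_m^2$. By Gronwall's inequality,
\be
\label{main_est}
|u(t)|_m\le\Gamma\,|u(t_0)|_m\,.
\ee

\emph{Uniform bounds.} We have $|u(t_0)|_m\le C\|u_0\|_{2m}$ on bounded sets of $H^{2m}$. Indeed, give $\partial_t$ weight two and $\partial_i$ weight one. Equation~\eqref{Gal} expresses a derivative of weight at most $2m$ through terms of no larger total weight and with fewer time derivatives. In each term all factors but one have weight at most $m$, so they can be estimated in $H^2$. The claim follows from~\eqref{F} by induction on the number of time derivatives.

For $m=5$ we have $m'=5$. Choose $\delta\le1$ such that $|u|_5\le\delta$ keeps $u$ well inside the ball. As long as $|u|_5\le\delta$, eq.~\eqref{main_est} gives $|u|_5\le C\|u_0\|_{10}$, which is below $\delta/2$ for small data. So the solution of~\eqref{Gal} exists on $I$ and obeys this bound. For $m\ge6$ we have $m'<m$. Induction then bounds every $|u|_m$, with no further smallness assumption.

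\emph{Removal of the cutoff.} A truncated solution satisfies $\dot u=\Omega\tilde F+Bu+e$, with $e=-\Omega(1-\Pi_c)\tilde F$. By the bounds just proved, $\|e\|=O(k_c^{-n})$ for every $n$. The difference $w=u_1-u_2$ of two truncated or exact solutions obeys
\be
\dot w=\Omega\bar\cS w+Bw+e_1-e_2\,,\qquad\bar\cS=\int_0^1d\theta\,D\tilde F(t,u_2+\theta w)\ge c_0\,.
\ee
Again $\Omega$ drops out of the derivative of $\langle\bar\cS w,w\rangle$. Therefore
\be
\|w(t)\|\le C\big(\|w(t_0)\|+\sup_I\|e_1-e_2\|\big)\,,
\ee
where $C$ depends on the solutions only through bounds for $\|\dot u_1\|_2$ and $\|\dot u_2\|_2$. This proves convergence in $L^2$ at the stated rate, uniqueness, and~\eqref{Lip}. Interpolation with the uniform bounds gives convergence and continuous dependence in $C^\infty$. In particular, the limit solves~\eqref{Ham}. \hfill$\Box$

\section{ADM analysis}
\label{sec:ADM}

We now bring the EFT to the form~\eqref{Ham}. For this step we only assume that, on $I$,
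\be
\label{nondeg}
M^2>0\,,\qquad\bar M^2>0\,,\qquad Q>0\,,\qquad\text{and }\eta>0\text{ in type (c)}\,.
\ee
We treat $\kappa^i_j$ as an independent field and impose its definition with a multiplier $\pi^{ij}$. With $z=(h_{ij},\pi^{ij},\chi_\ell,p_\ell)$, the action becomes
\be
S=\int dt\Big[\int d^3x\Big(\pi^{ij}\dot h_{ij}+\sum_\ell p_\ell\dot\chi_\ell-N^i\cM_i\Big)-\cH_0\Big]\,,
\ee
where
\begin{align}
\cH_0&=\int d^3x\,\big[2\pi^i_j(\kappa^j_i+NH\delta^j_i)-\sqrt h\,N(L-\rho)\big]\,,\label{H0}\\
\cM_i&=-2\partial_j\pi^j_i+\pi^{jk}\partial_ih_{jk}+\sum_\ell p_\ell\partial_i\chi_\ell\,.
\end{align}
The field equations require that $\cH_0$ be stationary in $(N,\kappa^i_j)$ and that
\be
\label{full}
\cM_i=0\,,\qquad\dot z=X+\pounds_{\vec N}z\,.
\ee
Here $X$ is the Hamiltonian vector field of $\cH_0$. The Lie derivative $\pounds_{\vec N}z$ is the Hamiltonian vector field of $\int N^i\cM_i$.

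\subsection{Spatial gauge}

In type (a) the energy controls two derivatives of the scalar but only one of the graviton. So we need a gauge in which $\R$ contains no second derivatives of the graviton at any order. Dirac's gauge~\cite{Dirac} has this property, as is known in numerical relativity~\cite{BGGN}. It reads
\be
\label{Dirac}
h_{ij}=a^2e^{2\zeta}\hh_{ij}\,,\qquad\det\hh=1\,,\qquad\partial_j\hh^{ij}=0\,.
\ee
The Christoffel symbols of $\hh$ then obey $\hat\Gamma^k_{ki}=0$ and $\hh^{ij}\hat\Gamma^k_{ij}=0$. Hence $\hh^{ij}\partial_k\hat\Gamma^k_{ij}=-\partial_k\hh^{ij}\,\hat\Gamma^k_{ij}=2\hh^{ij}\hat\Gamma^k_{il}\hat\Gamma^l_{jk}$, and
\be
\label{R}
\R=a^{-2}e^{-2\zeta}\,\hh^{ij}\big(\hat\Gamma^k_{il}\hat\Gamma^l_{jk}-4\partial_i\partial_j\zeta-2\partial_i\zeta\partial_j\zeta\big)\,.
\ee

Any metric near the background can be put in this gauge. The coordinates $x'=x+\xi$ satisfy~\eqref{Dirac} if
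\be
\partial_j\big[(\det\partial x'/\partial x)^{1/3}\,\hh^{ij}\partial_ix'^k\big]=0\,.
\ee
Let $\Dn\equiv(1-\partial^2)^{1/2}$. After we apply $\Dn^{-1}$, this is a regular equation for $\Dn\xi$. Its linearization in $\xi$ comes from $\partial^2\xi^k+\frac13\partial_k\partial_i\xi^i$, which is invertible on fields with zero mean. By {\bf (II)} it has a small solution, which is smooth in $(t,x)$ if the metric is. Since $\xi$ is small in $H^3\subset C^1$, it defines a diffeomorphism.

A transverse symmetric tensor can be written in a unique way as
\be
\hh^{ij}=\delta_{ij}-\gamma_{ij}+P_{ij}\varphi\,,\qquad P_{ij}=\delta_{ij}-\hat k_i\hat k_j\,,
\ee
with $\gamma_{ij}$ transverse and traceless (TT). For $k=0$ we set $P_{ij}=\frac23\delta_{ij}$. The condition $\det\hh=1$ has derivative $2$ with respect to $\varphi$. So it fixes $\varphi=O(\gamma^2)$ as a regular function of $\gamma$. By {\bf (II)} and the chain rule, $\partial\hh$ is then a regular function of $\Dn\gamma$, and $\partial\partial\hh$ is a regular function of $\Dn^2\gamma$.

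\subsection{Constraints}

We parameterize the momentum by
\be
\label{pi}
\pi^i_j=\frac{p_\zeta}{6}\delta^i_j+\hh^{ik}\Theta_{kj}-\frac13\delta^i_j\,\hh^{kl}\Theta_{kl}\,,\qquad\Theta_{ij}=p^\gamma_{ij}+\partial_iV_j+\partial_jV_i\,,
\ee
where $p^\gamma$ is TT and $V$ has zero mean. This involves no loss of generality. Every symmetric tensor is uniquely the sum of such a $\Theta_{ij}$ and a function times $\hh_{ij}$. This is clear mode by mode for $\hh_{ij}=\delta_{ij}$, and it follows nearby from {\bf (II)}.

Variations within the gauge~\eqref{Dirac} obey $\hh_{ij}\delta\hh^{ij}=0$ and $\partial_j\delta\hh^{ij}=0$. Therefore
\be
\label{canon}
\int\pi^{ij}\delta h_{ij}=\int\big(p_\zeta\delta\zeta-\Theta_{ij}\delta\hh^{ij}\big)=\int\big(p_\zeta\delta\zeta+p^\gamma_{ij}\delta\gamma_{ij}\big)\,.
\ee
As in the reduction of General Relativity~\cite{ADM}, the remaining variables are exactly canonical. We collect their deviations from the background in
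\be
\label{u}
u=\big(\Dn^{n_S}\zeta,\ \Dn^{n_T}\gamma,\ \Dn\delta\chi_\ell\,;\ \delta p_\zeta,\ p^\gamma,\ \delta p_\ell\big)\,,
\ee
with $(n_S,n_T)=(2,1)$, $(2,2)$ and $(1,1)$ for types (a), (b) and (c).

\emph{Momentum constraint.} The quantity $\Dn^{-1}\cM_i$ is a regular function of $u$ and $\Dn V$. The part of $\cM_i$ linear in $V$ is $-2(\partial^2V_i+\frac13\partial_i\partial_jV_j)$. By {\bf (II)}, the modes of the constraint with $k\ne0$ fix $\Dn V$ as a regular function of $u$. We call $\Sigma$ the resulting surface in phase space. It is parameterized by $u$, and on it $\cM_i$ is independent of $x$. By~\eqref{canon}, the remaining three constraints say that the total momentum vanishes:
\be
\label{total}
\int\Big(p_\zeta\partial_i\zeta+p^\gamma_{jk}\partial_i\gamma_{jk}+\sum_\ell p_\ell\partial_i\chi_\ell\Big)=0\,.
\ee

\emph{Lapse and extrinsic curvature.} Let $y=(\delta N,\hh_{ik}\kappa^k_j)$, with $\delta N$ replaced by $\Dn\delta N$ in type (c). On $\Sigma$, the integrand of $\cH_0$ is a regular function of $(u,y)$. In type (a) this follows from~\eqref{R}. In type (b) all second derivatives of the metric are regular. In type (c) we first integrate by parts the term of~\eqref{R} that contains $\partial_i\partial_j\zeta$.

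The field $y$ enters this integrand only through multipliers and pointwise functions, so the equation $\delta\cH_0/\delta y=0$ is regular as well. Its linearization in $y$ is given by the terms of $L_2$ quadratic in $y$. These are
\be
\frac{M^2}{2}\Big(\kappa^i_j\kappa^j_i-\frac{\kappa^2}3\Big)-\frac{\bar M^2}{3}\Big(\kappa-\frac{3b\,\delta N}{2\bar M^2}\Big)^2+\Big(Q+\eta\frac{k^2}{a^2}\Big)\delta N^2\,.
\ee
By~\eqref{nondeg}, this form in $y$ has a uniformly bounded inverse. So $y$ is a regular function of $u$.

We substitute $V$ and $y$ in $\cH_0$ and subtract the terms of degree zero and one in $u$, which describe the motion of the background. The result $\cH(t,u)$ is the integral of a regular map. Its Hamilton equations are~\eqref{Ham}, where $\Omega$ acts on each canonical pair as
\be
\begin{pmatrix}0&\Dn^n\\-\Dn^n&0\end{pmatrix}\,,\qquad n=n_S,\ n_T\ \text{or}\ 1\,.
\ee
Thus~\eqref{Omega} holds. We still have to check that no equation has been lost.

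\begin{quote}
{\bf (IV)} \emph{Up to spatial diffeomorphisms, the smooth solutions of the field equations near the background are the small smooth solutions of~\eqref{Ham} that satisfy~\eqref{total} initially.}
\end{quote}

\noindent\emph{Proof.} Let $\varpi$ be the symplectic form, whose restriction to $\Sigma$ is nondegenerate by~\eqref{canon}. Since $\cH_0$ is stationary in $y$, eq.~\eqref{Ham} means that $\varpi(\dot z-X,v)=0$ for all $v$ tangent to $\Sigma$. If $N^i$ has zero mean, then also $\varpi(\pounds_{\vec N}z,v)=\pm\int N^iD\cM_i(v)=0$, because $D\cM_i(v)$ is independent of $x$.

Given a solution of~\eqref{full}, we put it in the gauge~\eqref{Dirac} and remove the mean of $N^i$ by a time-dependent translation. By the two facts above, it solves~\eqref{Ham}.

Conversely, let $u$ solve~\eqref{Ham}. Since $\cH$ is translation invariant, the total momentum is conserved, and so $\cM_i=0$ at all times. Choose $N^i$, with zero mean, such that $Z\equiv\dot z-X-\pounds_{\vec N}z$ preserves the gauge condition. The operator to be inverted is $N^i\mapsto\partial_j(\pounds_{\vec N}\hh^{ij})$. On the background it equals $-\partial^2N^i-\frac13\partial_i\partial_jN^j$, so {\bf (II)} gives a unique smooth $N^i$.

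Each term of $Z$ preserves $\cM_i=0$. For $X$ this follows from the diffeomorphism invariance of $\cH_0$ and its stationarity in $y$. Hence $Z$ is tangent to $\Sigma$. It is also $\varpi$-orthogonal to $\Sigma$, so $Z=0$. \hfill$\Box$

\subsection{Quadratic operators}
\label{sec:quad}

To apply {\bf (III)} we need the quadratic part of $\cH$ at large $k$. We drop the terms whose symbol in the variables $u$ is $O(1/k)$, and call what remains, divided by $a^3$, the \emph{principal Hamiltonian}. We begin with type (a).

Only the first-order solutions of the constraints are needed. For $y$ this is because $\cH_0$ is stationary. For $V$ it is because $\Theta$ enters~\eqref{H0} multiplied by $\kappa^i_j$. Put
\be
p=\frac{\delta p_\zeta}{a^3}\,,\qquad r=\frac{4k^2\zeta}{a^2}\,,\qquad\delta\nu_\ell=\frac{\delta p_\ell}{a^3}\,,\qquad\delta\rho=\sum_\ell\rho'_\ell\,\delta\nu_\ell\,.
\ee
At leading order the momentum constraint makes $\delta\pi^i_j$ transverse. We then have
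\be
\delta\pi^i_j=\frac{a^3p}{4}P_{ij}+p^\gamma_{ij}\,,\qquad\R^i_j=\frac r4(\delta_{ij}+\hat k_i\hat k_j)+\frac{k^2\gamma_{ij}}{2a^2}\,.
\ee
By~\eqref{R}, the term of~\eqref{Taylor} linear in $\R$ contributes
\be
\label{grad}
\MM^2f\,\frac{k^2}{a^2}\Big(\frac18\gamma_{ij}^2-\zeta^2\Big)
\ee
to the Hamiltonian. The $\zeta^2$ term is subleading when $n_S=2$.

The vector part of $\kappa^i_j$ has no source and vanishes. Eliminating its TT part gives
\be
\label{hT}
h_T=\frac{2\,(p^\gamma_{ij})^2}{M^2a^6}+\frac{\MM^2f}{8}\frac{k^2}{a^2}\gamma_{ij}^2\,.
\ee
We write its scalar part as $\upsilon\,\delta_{ij}+(\kappa-3\upsilon)\hat k_i\hat k_j$. Then $\kappa^i_j\kappa^j_i-\kappa^2=6\upsilon^2-4\upsilon\kappa$. The scalar Hamiltonian $h_S$ is the stationary value, over $\upsilon$, $\kappa$ and $\delta N$, of
\be
\label{ext}
\begin{split}
&(p+2M^2\kappa)\upsilon-3M^2\upsilon^2-T(\kappa,r)\\
&\qquad+\Big(Hp-\frac{\tilde M^2}2r+\delta\rho-b\kappa\Big)\delta N-(c+2M_2^4)\,\delta N^2+h_m\,,
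\end{split}
\ee
where
\be
h_m=\sum_\ell\Big(\frac{\rho_\ell''}{2}\delta\nu_\ell^2+w_\ell\frac{k^2}{a^2}\delta\chi_\ell^2\Big)\,.
\ee
Eliminating $\upsilon$ turns the first line of~\eqref{ext} into
\be
\label{square}
\frac{(p+2M^2\kappa)^2}{12M^2}-T(\kappa,r)=W(p,r)+\frac{\bar M^2}{3}(\kappa-\kappa_0)^2\,,
\ee
with
\be
\kappa_0=-\frac{p-\frac32\bar m_5r}{2\bar M^2}\,,\qquad W(p,r)=\frac{p^2}{12M^2}-\frac{(p-\frac32\bar m_5r)^2}{12\bar M^2}-\frac{\bar\lambda}{2}r^2\,.
\ee
Eliminating $\kappa$ then replaces $b\kappa$ by $b\kappa_0$ and $c+2M_2^4$ by $Q$. Finally, eliminating $\delta N$ gives
\be
\label{hS}
h_S=\frac{(Ap-\bar Br+\delta\rho)^2}{4Q}+W(p,r)+h_m\,,\qquad\bar B\equiv\frac{\tilde M^2}{2}+\frac{3b\,\bar m_5}{4\bar M^2}\,.
\ee

Equation~\eqref{square} shows that $W$ is the minimum over $\kappa$ of its left-hand side. So $W$ is positive definite if $T$ is negative definite, that is, if $\bar m_4^2>0$ and $\bar m_5^2+8\bar m_4^2\bar\lambda<0$. Under the hypotheses of {\bf (I)}, both $h_S$ and $h_T$ are therefore positive definite.

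As a check, take $T=0$ and no matter. The Legendre transform of~\eqref{hS} is $Q\dot\zeta^2/A^2+\tilde M^2r\dot\zeta/(2A)$. Restoring~\eqref{grad} and integrating by parts gives $\alpha=Q/A^2$ and $\beta=-\MM^2f+a^{-1}\frac{d}{dt}(a\tilde M^2/A)$, in agreement with Ref.~\cite{PV}.

\subsection{Ricci tensor and gradients of the lapse}

In type (b), the operator $\lambda_T$ vanishes on scalar modes, and $m_6$ adds $m_6r\upsilon/2$ to~\eqref{ext}. Equation~\eqref{hS} then holds with $p\to p+m_6r/2$ and $\tilde M^2\to\tilde M^2+Hm_6$, which does not affect positivity. For the graviton,~\eqref{grad} is subleading and
\be
h_T=\frac{1}{2M^2}\Big(\frac{2p^\gamma_{ij}}{a^3}-\frac{m_6k^2\gamma_{ij}}{2a^2}\Big)^2-\frac{\lambda_T}{8}\frac{k^4}{a^4}\gamma_{ij}^2\,.
\ee
This is positive definite for $\lambda_T<0$.

In type (c), $h_T$ is again~\eqref{hT}. The lapse is now of order $u/k$, and its only leading terms are $-(k^2/a^2)(2\tilde M^2\zeta\,\delta N+\eta\,\delta N^2)$. Including~\eqref{grad}, we find
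\be
h_S=\frac{\bar m_4^2\,p^2}{4M^2\bar M^2}+\Big(\frac{\tilde M^4}{\eta}-\MM^2f\Big)\frac{k^2}{a^2}\zeta^2+h_m\,.
\ee
This too is positive definite under the hypotheses of {\bf (I)}.

\subsection{End of the proof}

In all three cases the principal Hamiltonian is positive definite in the variables $u$. The bound is uniform because $I$ is compact, so {\bf (III)} applies.

Take data close to the background in $H^{12}$. The diffeomorphism to the gauge~\eqref{Dirac} is close to the identity in $H^{13}$, so the transformed data are still close in $H^{12}$. The momentum $\pi^{ij}$ contains at most two derivatives of these data. Hence $\|u_0\|_{10}$ is small. The data satisfy the constraints, so their $V$ and $y$ are the small solutions found above, and~\eqref{total} holds. Existence, continuous dependence and~\eqref{Lip} now follow from {\bf (III)} and {\bf (IV)}.

For uniqueness, consider any other smooth solution with the same data. Bring both to zero shift without changing the data, and let $[t_0,t_*]$ be the largest interval on which they agree. Suppose that $t_*<t_1$. After a common diffeomorphism, both solutions are close to the background for a short time after $t_*$. By {\bf (IV)} and {\bf (III)}, they differ there by a diffeomorphism that is the identity at $t_*$. It must be independent of time, since both shifts vanish. This contradicts the choice of $t_*$ and completes the proof of {\bf (I)}. \hfill$\Box$

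\medskip
The proof has used only~\eqref{nondeg} and the positivity of $h_S+h_T$. \emph{The conclusions of {\bf (I)} hold whenever these two conditions do.} We use this more general form below.

\section{Inflation and gradient instabilities}
\label{sec:infl}

Consider type (a) without matter, and assume~\eqref{nondeg} and $f>0$. Let $\cD$ be the determinant of the Hessian of $h_S$ with respect to $(p,r)$. From~\eqref{hS}, at large $k$,
\be
\label{D}
\omega^2\simeq16\,\cD\,\frac{k^4}{a^4}\,,\qquad\cD=\frac{W(\bar B,A)}{Q}-\frac{\bar m_5^2+8\bar m_4^2\bar\lambda}{16M^2\bar M^2}\,.
\ee
If $\cD>0$ on $I$, then $h_S$ is definite. So either the scalar is a ghost at short distances or the conclusions of {\bf (I)} hold. For the other sign they fail, even if we allow a loss of derivatives.

\begin{quote}
{\bf (V)} \emph{If $\cD(t_*)<0$ for some $t_*\in I$, there are no $s$ and $C$ such that all small smooth data give solutions on $I$ with $\sup_I\|u(t)\|\le C\|u_0\|_s$.}
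\end{quote}

\noindent\emph{Proof.} Suppose that the bound holds. Take scalar data $u_0=\epsilon\,v_0\cos(\vec k\cdot\vec x)$, with $v_0\in\mathbb R^2$. These satisfy~\eqref{total}. Apply~\eqref{reg} to $D^3\cH$ with two entries in $L^2$ and a plane wave in $H^2$. It shows that the $\vec k$ component of $F(t,u)-DF(t,0)u$ is $O(\epsilon^2)$ at fixed $\vec k$. As $\epsilon\to0$, the $\vec k$ component of $u/\epsilon$ thus tends to the solution $v(t)$ of the linear system, in which scalars and tensors decouple.

The scalar propagator from $t_0$ to any $t\in I$ is therefore $O(k^s)$. It is a $2\times2$ matrix of unit determinant, so the propagator between any two times is $O(k^{2s})$.

On the other hand, $\dot v=k^2[{\cal A}(t)+O(1/k)]v$, where ${\cal A}$ is continuous and ${\cal A}(t_*)$ has real eigenvalues $\pm\theta$, with $\theta>0$. In its eigenbasis put $q=v_+^2-v_-^2$. For large $k$ we have $\dot q\ge\theta k^2(v_+^2+v_-^2)\ge\theta k^2q$ on a fixed interval containing $t_*$. A solution that starts there with $q>0$ grows exponentially in $k^2$, which is a contradiction. \hfill$\Box$

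\medskip
The first two lines of~\eqref{action} have $\cD=0$. Here the quadratic action no longer decides the question.

\begin{quote}
{\bf (VI)} \emph{Take the first two lines of~\eqref{action}, without matter, with $A\ne0$ and $f,M^2,\alpha,\beta>0$. Add the cubic operator $\sigma\,\delta g^{00}\,\R^2$, with any constant $\sigma\ne0$. The background and the quadratic action are unchanged. But the estimate~\eqref{Lip} fails in every neighborhood of the background, even with any $H^s$ norm on its right-hand side.}
\end{quote}

\noindent\emph{Proof.} Consider the FRW solution with initial data $\zeta=0$ and a small homogeneous $p$. It obeys an ordinary differential equation, so it exists on $I$ and stays close to the background. For this mode $\upsilon=\kappa/3$, and~\eqref{ext} gives $\delta N(t_0)=Ap/(2Q)+O(p^2)$. This takes both signs.

Now expand the action around the new solution, using its proper time. The first two lines are linear in $K$, in $K^2-K_{ij}K^{ij}$ and in $\R$, with coefficients that depend on $t$ and $N$. They therefore contribute nothing to $T$ on any flat FRW background. The cubic operator gives $\bar\lambda=2\sigma(1-N^{-2})$. By~\eqref{D},
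\be
\cD=-\sigma\,(1-N^{-2})\,A^2/Q\,,
\ee
with $A$ and $Q$ close to their original values. For one sign of $p$ this is negative at $t_0$, and {\bf (V)} applies to the new solution. \hfill$\Box$

\section{Dark energy and modified gravity}
\label{sec:DE}

\subsection{Ghost condensate and dust}

In the unitary-gauge ghost condensate~\cite{ghost}, and in its use as a ``scordatura'' term~\cite{scord}, the only operator of the third line is $\delta K^2$. Then $T$ is only semidefinite, but~\eqref{hS} becomes
\be
h_S=\frac{(Ap-\frac12\tilde M^2r+\delta\rho)^2}{4Q}+\frac{\bar m_4^2\,p^2}{4M^2\bar M^2}+h_m\,.
\ee
Suppose that $f$, $M^2$, $Q$, $\bar m_4^2$, $w_\ell$ and $\rho''_\ell$ are positive and that $\tilde M^2\ne0$. Then $h_S+h_T$ is positive definite. The ghost condensate coupled to gravity and matter is therefore well posed near its background, with arbitrary interactions of type (a). The sign of the $k^2$ term in its dispersion relation plays no role.

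Irrotational dust has $\rho_\ell=\nu_\ell\sqrt{1+Y_\ell}$, so that $\rho_\ell'=1$, $\rho_\ell''=0$ and $w_\ell>0$. If $T$ is negative definite, $W$ controls $p$ and $r$. The first term of~\eqref{hS} then controls the density of the dust. In types (a) and (b), statement {\bf (I)} thus remains true when one of the species is pressureless.

\subsection{Horndeski theory and beyond}

In unitary gauge, the Horndeski and GLPV Lagrangians are of type (b), with $T=0$ and $\lambda_T=0$~\cite{GLPV13,GLPV}. Take any of their cosmological solutions with $M^2,Q>0$ and $w_\ell,\rho_\ell''>0$, and add
\be
\Delta L=-\sigma_1\,\delta K^2-\sigma_2\,\R_{ij}\R^{ij}\,,\qquad\sigma_1,\sigma_2>0\,.
\ee
The background is unchanged, while $\bar m_4^2=\sigma_1$, $\lambda_T=-2\sigma_2$ and $\bar\lambda=-3\sigma_2/4$. For small $\sigma_1$, $Q$ stays positive and {\bf (I)} applies. The original theory need not be weakly coupled. Unlike the covariant regularization of Ref.~\cite{FHK}, this one adds no degree of freedom. It does, however, rely on the preferred foliation and on closeness to FRW.

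Finally, type (c) contains the quadratic U-degenerate theories~\cite{U} whose unitary-gauge action has no $\dot N$. Under the hypotheses of {\bf (I)}, their elliptic ``shadowy'' mode is determined at each time and does not obstruct the evolution. The particular model studied in~\cite{DMT} has $\bar m_4^2=0$ and is not covered.

\section{Concluding remarks}

We have extended the ADM analysis of the EFT of cosmological perturbations from the linear to the exact equations.
\begin{itemize}
\item Near FRW the constraints can be solved to all orders, leaving a canonical system for $\zeta$, the graviton and matter (Sec.~\ref{sec:ADM}).
\item This system is well posed when its principal Hamiltonian is positive definite. The condition involves only the quadratic action, and the inequalities in {\bf (I)} guarantee it.
\item Its truncations to $k\le k_c$ converge to the exact solution faster than any power of the cutoff (Sec.~\ref{sec:abstract}).
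\item The conditions $\alpha,\beta>0$ alone do not guarantee well-posedness (Sec.~\ref{sec:infl}).
\end{itemize}

The theorem is about the classical equations of a given action, and it does not assert that this action is physically accurate at large $k$. It is limited to small perturbations, periodic boundary conditions, finite times and irrotational matter. The allowed amplitude $\varepsilon$ depends on the interval and on the action. We have not shown that it stays positive as the third line tends to zero, and {\bf (VI)} suggests that this requires conditions on the interactions. Finding these conditions is a natural next step, as is the extension to the large gradients needed for screening.

\end{document}
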